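\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\der}{\partial}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Active conformal transformations between solutions of scalar-tensor gravity theories: A classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} In the active approach, two conformally related field configurations are different gravitational states. We determine when both states can solve scalar-tensor field equations. The two theories may differ, and their couplings and potentials are arbitrary. We ask only that the conformal factor and the two scalar fields be functionally dependent, as they are whenever masses transform as fields. We prove that in vacuum the transformation is locally a change of frame, up to the normalization of the action, unless the solution has two Killing vectors, is of Kundt type, or belongs to one of two explicit families. One family is generated by three-dimensional Einstein-scalar solutions and the other by the two-dimensional Ricci flow. It follows that a vacuum metric measured by clocks, if it is not Kundt and has no Killing vector, determines the scalar field, the coupling function and the potential, up to one constant. For analytic couplings this uniqueness extends into regions with arbitrary matter.\end{abstract}

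\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sect-intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The debate on conformal frames in scalar-tensor gravitational (STG) theories concerns the meaning of the conformal transformation (CT)
\begin{align} g_{\mu\nu}\rightarrow\hat g_{\mu\nu}=\Omega^2g_{\mu\nu},\label{ct}\end{align}
where $\Omega=\Omega(x)$ is smooth and positive. Dicke read \eqref{ct} as a local change of units, under which masses become $\hat m=\Omega^{-1}m$ \cite{dicke}. If $\Omega$ is a function of the scalar field $\phi$, the STG action keeps its form and only its coupling functions change \cite{faraoni-1998, flanagan, faraoni-2018}. Predictions can then be expressed through frame invariants \cite{catena, jarv}.

Quiros and Rao \cite{qr} showed that the form-invariant parametrization of \cite{flanagan} is equivalent to the Jordan frame Brans-Dicke (JFBD) one, and they included matter with point-dependent masses. They also distinguished passive CTs, which relabel one gravitational state, from active CTs, which relate different states. They argued that in the active approach $\phi(x)$ can in practice be chosen at will, and that each choice has its own phenomenology.

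The transformation laws used in these works require $\Omega=\Omega(\phi)$ and $\hat\phi=f(\phi)$. These two relations are sufficient for a solution to be mapped to a solution. Whether the active approach contains anything more depends on whether they are also necessary. To decide this we keep only one unspecified relation,
\begin{align} d\phi\wedge d\hat\phi\wedge d\Omega=0.\label{dep}\end{align}
Condition \eqref{dep} holds in each of the following situations:
\begin{itemize}
\item $\hat\phi=\Omega^{-2}\phi$ with arbitrary $\Omega(x)$, which is the active CT of \cite{qr};
\item $\hat m(\hat\phi)=\Omega^{-1}m(\phi)$, for any two mass functions;
\item $\hat\phi=f(\phi)$ with arbitrary $\Omega(x)$;
\item one of the scalar fields is constant and $\Omega(x)$ is arbitrary.
\end{itemize}

Some special cases of this problem have been solved. Brinkmann classified conformally related Einstein metrics \cite{brinkmann}, which is the case where both scalars are constant. Van den Bergh treated irrotational perfect fluids that are conformal to a Ricci-flat metric \cite{vdb}. This covers one constant scalar with zero potential, paired with a scalar of timelike gradient. In Riemannian signature, Jauregui and Wylie classified the conformal maps of generalized quasi-Einstein manifolds that preserve the potential function and the coupling \cite{jw}. In the notation used below, this is the case $Q=0$. He, Petersen and Wylie studied Riemannian metrics that carry several warped product Einstein structures with the same constant coupling \cite{hpw}. The solutions of Husain, Mart\'inez and N\'u\~nez \cite{hmn} and of Fonarev \cite{fonarev} are conformal to static Einstein-scalar solutions, so nontrivial pairs exist. We know of no classification for two different nonconstant scalar fields with arbitrary couplings and potentials. In this paper we give one, under condition \eqref{dep}.

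Section \ref{sect-param} collects the invariants and the equations of motion (EOM). Section \ref{sect-const} deals with the active CTs of \cite{qr} in the presence of matter. The classification is stated in Section \ref{sect-class} and demonstrated in Section \ref{sect-demo}. In Section \ref{sect-phys} it is applied to the metric measured by clocks. The results and their limitations are discussed in Section \ref{sect-discu}. Three appendices contain the curvature computations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Form-invariant parametrization and its invariants}
\label{sect-param}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Spacetime is four-dimensional and all fields are smooth. We use the action \cite{flanagan}
\begin{align} S=\frac12\int d^4x\sqrt{-g}\left[AR-B(\der\phi)^2-2V\right]+S_m,\label{action}\end{align}
where $A>0$, $B$ and $V$ are functions of $\phi$. A \emph{change of frame} is a CT with $\Omega=\Omega(\phi)$ and $\hat\phi=f(\phi)$, $f'\neq0$, accompanied by
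\begin{align} \hat A=\Omega^{-2}A,\quad\hat V=\Omega^{-4}V,\quad\hat B=\Omega^{-2}(f')^{-2}\left[B+6\frac{\Omega'}{\Omega}A'-6\left(\frac{\Omega'}{\Omega}\right)^2A\right].\label{frame}\end{align}
We assume that $F=(2AB+3A'^2)/4A^2$ does not vanish, and we denote its sign by $\ep$. In the JFBD parametrization, $A=\phi$ and $B=\omega/\phi$, this means $\omega\neq-3/2$. The quantities
\begin{align} \gm_{\mu\nu}=Ag_{\mu\nu},\quad d\sigma=\pm\sqrt{|F|}\,d\phi,\quad U=\frac{V}{A^2}\label{inv}\end{align}
are invariant under changes of frame \cite{jarv}. The sign and the additive constant of $\sigma$ are conventional.

From now on, $\nabla$, $\Hess$, $\Box$ and traces refer to $\gm$ unless stated otherwise. We write $\langle a,b\rangle=\gm^{\mu\nu}\der_\mu a\,\der_\nu b$, and products of differentials are symmetrized. The Einstein-type EOM is
\begin{align} \Ric(\gm)=2\ep\,d\sigma^2+U\gm+\mathfrak{T}-\tfrac12(\tr\,\mathfrak{T})\gm,\label{einst}\end{align}
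where $\mathfrak{T}_{\mu\nu}=T_{\mu\nu}/A$ and $T_{\mu\nu}$ is the stress-energy tensor of matter. In vacuum the scalar EOM is
\begin{align} \Box\sigma=\tfrac12\ep\,U'(\sigma).\label{kg}\end{align}

Let $(g,\phi)$ solve one such theory, and let $(\hat g,\hat\phi)$ solve a second one with functions $\hat A,\hat B,\hat V$. We do not assume \eqref{frame}. If $\hat g=\Omega^2g$, then
\begin{align} \hat\gm=v^{-2}\gm,\qquad v=\Omega^{-1}\sqrt{A/\hat A}.\label{v-def}\end{align}
The function $v$ is the frame-invariant part of the conformal factor. Condition \eqref{dep} is equivalent to $d\sigma\wedge d\hat\sigma\wedge dv=0$. We also define
\begin{align} Q=\hat\ep\,d\hat\sigma^2-\ep\,d\sigma^2.\label{q-def}\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transformations that preserve the invariant metric: matter fields}
\label{sect-const}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The active CTs of \cite{qr} obey $\hat A=\Omega^{-2}A$ and $\hat T_{\mu\nu}=\Omega^{-2}T_{\mu\nu}$. Hence $v=1$ and $\hat{\mathfrak{T}}=\mathfrak{T}$. This case is elementary, and it rests on the same algebra as the Rainich conditions for a scalar field \cite{krongos}.

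\medskip\noindent{\bf Proposition.} \emph{Suppose that $v=1$ and $\hat{\mathfrak{T}}=\mathfrak{T}$, or that $v$ is constant and both solutions are vacuum. Then $Q=0$ and $\hat U=v^2U$. Near any point where $d\phi\neq0$, the transformation is a change of frame followed by multiplication of $(A,B,V)$ by the constant $v^{-2}$. On a connected region where $\phi$ is constant, $\hat\phi$ and $\Omega$ are constant too.}

\medskip\noindent\emph{Proof.} The two Ricci tensors are equal, so \eqref{einst} gives $2Q=(U-v^{-2}\hat U)\gm$. The rank of $Q$ is at most two, so both sides vanish. If $d\sigma=0$, then $d\hat\sigma=0$, and \eqref{v-def} gives $d\Omega=0$. If $d\sigma\neq0$, then $\hat\ep=\ep$ and $\hat\sigma=\pm\sigma+\text{const}$. Therefore $\hat\phi=f(\phi)$ with $\hat Ff'^2=F$, and \eqref{v-def} shows that $\Omega$ is a function of $\phi$. We obtain $\hat A=v^{-2}\Omega^{-2}A$ and $\hat V=\hat A^2\hat U=v^{-2}\Omega^{-4}V$. Solving $\hat Ff'^2=F$ for $\hat B$ gives $v^{-2}$ times the expression in \eqref{frame}. \hfill$\square$

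\medskip Thus, for $\omega\neq-3/2$, an active CT of \cite{qr} cannot give the scalar field an arbitrary profile. Whatever the matter content and the new coupling function, $\hat\phi$ has the same level surfaces as $\phi$. The scalar EOM of \cite{qr} is $\Box\sigma=0$, which contains no matter source, but $\sigma$ still gravitates through the first term of \eqref{einst}. Any further freedom must come from a nonconstant $v$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of active conformal transformations: the vacuum case}
\label{sect-class}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A metric is called Kundt if it admits a null geodesic congruence with no expansion, shear or twist \cite{exact}. Below, $D^2$ is the Laplacian of a three-metric $h$, and $K$ is the Gaussian curvature of a two-metric $\gamma$.

\medskip\noindent{\bf Theorem.} \emph{Let $(g,\phi)$ and $(\Omega^2g,\hat\phi)$ be vacuum solutions of two STG theories, and assume \eqref{dep}. Every point of an open dense set has a neighborhood on which either $v$ is constant, so that the Proposition applies, or one of the following holds.}

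\begin{enumerate}
\item[(I)] \emph{Symmetric pairs. The metric $\gm$ has two pointwise independent Killing vectors that annihilate $\sigma$, $\hat\sigma$ and $v$.}

\item[(II)] \emph{Kundt pairs. There is a nonzero null gradient, with no expansion or shear, that annihilates $\sigma$, $\hat\sigma$ and $v$.}

\item[(III)] \emph{Conformally static pairs.\footnote{The name is literal for $\eta=-1$. For $\eta=+1$ the coordinate $t$ is spacelike and $h$ is Lorentzian.} Here $\hat\ep=\ep$. There are constants $\kappa$, $\nu$ and $\mu=\ep\kappa^2$, a sign $\eta$, and a three-metric $h$ with a function $y$, $dy\neq0$, such that}
\begin{gather} \Ric(h)=2(\ep+\kappa^2)\,dy^2+2\left(\kappa j+\eta\nu e^{4\kappa y}\right)h,\qquad D^2y=j(y),\label{seed}\\
\kappa j'-2(\ep+\kappa^2)j+4\kappa\eta\nu e^{4\kappa y}=0.\label{j-eq}\end{gather}
\emph{The first solution is}
\begin{align} \gm=s(t)^{-2}\left(\eta e^{-2\kappa y}dt^2+e^{2\kappa y}h\right),\qquad\sigma=y+\ep\kappa\ln s,\qquad s\ddot s-\mu\dot s^2=\nu s^2.\label{fam3}\end{align}
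\emph{The second is obtained by replacing $s>0$ with another positive solution $\hat s$ of the same equation, not proportional to $s$.}

\item[(IV)] \emph{Ricci flow pairs. Here $\hat\ep=\ep=1$. There are linear functions $w=w_0+w_1u\neq0$ and $b=b_0+b_1u$, and Riemannian two-metrics $\gamma(u)$ with}
\begin{align} w\,\der_u\gamma=(K+2w_1)\gamma,\label{flow}\end{align}
\emph{such that}
\begin{align} \gm=e^{-2\sigma}\left(-2\,du\,dr+\frac{K+2w_1}{2w^2}\,du^2+\gamma\right),\qquad\sigma=wr+b.\label{fam4}\end{align}
\emph{The second solution is obtained by replacing $b$ with $b+u$. For this family we set $\kappa=\mu=1$.}
\end{enumerate}

\emph{In (III) and (IV), with $\sigma$ and $\hat\sigma$ suitably normalized, both potentials have the form}
\begin{align} U=\begin{cases}U_1e^{2\ep\sigma/\kappa}+U_2e^{2\kappa\sigma},&\kappa\neq0,\ \mu\neq1,\\ (U_1+U_2\sigma)e^{2\kappa\sigma},&\mu=1,\\ U_1,&\kappa=0,\end{cases}\label{pot}\end{align}
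\emph{with constants $U_1$, $U_2$ that may differ between the two theories. Conversely, all data as in (III) or (IV) give a pair of solutions with nonconstant $v$.}

\medskip In (III) and (IV) the vectors $\der_t$ and $\der_r$, respectively, are conformal Killing vectors. Hence $v$ is locally constant whenever no open part of $\gm$ is Kundt or has a conformal Killing vector. If $U$ is not of the form \eqref{pot} on any interval, only (I) and (II) can occur.

Equation \eqref{flow} is the Ricci flow: with $\gamma=w^2\bar\gamma$ and $d\tau=-du/2w^3$, it reads $\der_\tau\bar\gamma=-2\Ric(\bar\gamma)$. The Ricci flow has been found before in Robinson-Trautman solutions with a massless scalar \cite{nozawa}. Family (III) with $\nu=j=0$, $\ep=1$ and $\eta=-1$ consists of the static solutions of \cite{buchdahl} and the solutions of \cite{fonarev, hmn}. Its $\kappa=0$ members are the analogs of the warped products of \cite{jw}. We do not claim that the individual metrics are new. The new statement is that nothing else occurs.

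%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Demonstration of the classification}
\label{sect-demo}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The argument is local. At finitely many steps we distinguish regions where some smooth quantity vanishes identically from regions where it vanishes nowhere. This discards only a nowhere dense set. In particular, we assume that $dv\neq0$ and that the map $(v,\sigma,\hat\sigma)$ has constant rank. By \eqref{dep}, the rank is one or two.

\subsection{Basic equations}

Put $X=\langle v,v\rangle$. For $\hat\gm=v^{-2}\gm$ we have
\begin{align} \Ric(\hat\gm)=\Ric(\gm)+2v^{-1}\Hess\,v+\left(v^{-1}\Box v-3v^{-2}X\right)\gm.\label{ric-ct}\end{align}
Inserting both Einstein-type equations, we find that for some function $\lambda$
\begin{gather} \Hess\,v=vQ+\lambda\gm,\label{hess}\\
6v\lambda+v^2\,\tr\,Q=\hat U-v^2U+3X.\label{trace}\end{gather}
To get \eqref{trace} we used $\Box v=v\,\tr\,Q+4\lambda$. The second scalar EOM becomes
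\begin{align} v^2\Box\hat\sigma-2v\langle v,\hat\sigma\rangle=\tfrac12\hat\ep\,\hat U'(\hat\sigma).\label{kg2}\end{align}

We need two general identities. For any function $y$,
\begin{align} [\nabla v,\nabla y]=\nabla\langle v,y\rangle-2\nabla_{\nabla y}\nabla v.\label{bracket}\end{align}
Next, a null gradient $\ell=\nabla u$ is geodesic and twist-free. Its optical matrix is the form induced by $\Hess\,u$ on the Euclidean plane $\ell^\perp/\ell$. This matrix has trace $\Box u$, and the trace of its square is $|\Hess\,u|^2$. The Raychaudhuri equation reads
\begin{align} \ell(\Box u)+|\Hess\,u|^2+\Ric(\ell,\ell)=0.\label{ray}\end{align}

\subsection{Rank one}

Here $\sigma$ and $\hat\sigma$ are functions of $v$, so $Q=Q_{vv}(v)\,dv^2$. Choose $u(v)$ with $u''+vQ_{vv}u'=0$ and $u'\neq0$. Then $\Hess\,u=u'\lambda\gm$. If $X=0$, differentiating $\langle u,u\rangle=0$ gives $\lambda=0$. So $\nabla u$ is parallel and we are in (II). If $X\neq0$, the equation for $u$ gives the warped product $\gm=\pm dt^2+L(t)^2h$ with $v=v(t)$ \cite{brinkmann}. By \eqref{einst}, $\Ric(h)$ is proportional to $h$. Thus $h$ has constant curvature and we are in (I).

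\subsection{Rank two}

Choose a function $y$, independent of $v$, such that $\sigma$ and $\hat\sigma$ are functions of $(v,y)$. At least one of $\sigma_y$, $\hat\sigma_y$ is nonzero. We call a function \emph{basic} if it depends only on $(v,y)$. Write
\begin{align} q=\langle v,y\rangle,\quad p=\langle y,y\rangle,\quad Q=Q_{vv}dv^2+2Q_{vy}dv\,dy+\Delta\,dy^2,\quad\Delta=\hat\ep\hat\sigma_y^2-\ep\sigma_y^2.\nonumber\end{align}
The coefficients of $Q$ are basic. Contracting \eqref{hess} with $\nabla v$ shows that $dX$ is a combination of $dv$ and $dy$. So $X$ is basic, and
\begin{align} \tfrac12X_v=\lambda+v(Q_{vv}X+Q_{vy}q),\qquad\tfrac12X_y=v(Q_{vy}X+\Delta q).\label{contr}\end{align}
Whether $\Delta$ vanishes does not depend on the choice of $y$. We treat the two possibilities in turn.

\subsection{Rank two with $\Delta\neq0$}

By \eqref{contr}, $q$ and $\lambda$ are basic. Since $\tr\,Q=Q_{vv}X+2Q_{vy}q+\Delta p$, equation \eqref{trace} shows that $p$ is basic, and then so is $\Box v$. Expanding \eqref{kg} or \eqref{kg2} by the chain rule shows that $\Box y$ is basic.

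Suppose that $X=0$. Then \eqref{contr} gives $q=\lambda=0$, so $\nabla v$ annihilates all basic functions. Equation \eqref{ray} with $u=v$ reduces to $v^2\Delta^2p^2=0$. But then $\nabla v$ and $\nabla y$ are independent orthogonal null vectors, which is impossible. Hence $X\neq0$. Replacing $y$ by a first integral of $X\der_v+q\der_y$, we arrange $q=0$.

\emph{Case $p=0$.} The null vector $\ell=\nabla y$ annihilates all basic functions. We have $\Hess\,y(\nabla v,\cdot)=-\Hess\,v(\nabla y,\cdot)=-\lambda\,dy$. So $\nabla v$ lies in the kernel of the optical matrix, whose eigenvalues are therefore $0$ and $\Box y$. Equation \eqref{ray} gives $(\Box y)^2=0$, and we are in (II).

\emph{Case $p\neq0$.} By \eqref{bracket} and \eqref{hess}, the planes spanned by $\nabla v$ and $\nabla y$ are integrable. Take coordinates $x^a$, $a=1,2$, that are constant on the leaves. Then $\gm=dv^2/X+dy^2/p+\gm_{ab}dx^adx^b$. Equation \eqref{hess} gives $X\der_v\gm_{ab}=2\lambda\gm_{ab}$. Since $\Box y$ is basic, so is $\der_y\ln|\det\gm_{ab}|$. Therefore
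\begin{align} \gm=\frac{dv^2}{X}+\frac{dy^2}{p}+L(v,y)^2\gamma_{ab}(y,x)\,dx^adx^b,\qquad\der_y\det\gamma=0.\label{block}\end{align}
Let $\Sigma=\frac12\gamma^{-1}\der_y\gamma$. It is traceless and independent of $v$. As shown in Appendix \ref{app-a}, equation \eqref{einst} implies
\begin{align} \der_a\tr\,\Sigma^2=0,\qquad\mathrm{div}_\gamma\Sigma=0,\qquad p\,\der_y\Sigma+(\Box y)\Sigma=0,\qquad\der_aK=0.\label{shear}\end{align}

If $\Sigma=0$, then $\gamma$ is independent of $y$ and has constant curvature, so we are in (I).

If $\Sigma\neq0$, the third equation shows that the basic function $\Box y/p$ depends on $y$ alone. Hence $\Sigma=\zeta'(y)\Sigma_0(x)$ and $\gamma=\gamma_0\exp(2\zeta\Sigma_0)$, where $\gamma_0$ and $\Sigma_0$ are the values at some $y_0$ and $\zeta(y_0)=0$. With respect to $\gamma_0$, the tensor $\Sigma_0$ is symmetric, traceless and divergence-free, and $\tr\,\Sigma_0^2$ is constant. There are two subcases.

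Let $\tr\,\Sigma_0^2\neq0$, and let $J$ be the endomorphism defined by the area form of $\gamma_0$. Then $\Sigma_0$ and $J\Sigma_0$ are invertible and form an orthogonal basis of the symmetric traceless endomorphisms. Since the norm of $\Sigma_0$ is constant, its covariant derivative is $\alpha\otimes J\Sigma_0$ for some one-form $\alpha$. The divergence condition forces $\alpha=0$. So $\Sigma_0$ is parallel and commutes with the curvature operator $KJ$. As $J$ anticommutes with $\Sigma_0$, the metric $\gamma_0$ is flat. In Cartesian coordinates of $\gamma_0$, the components of \eqref{block} do not depend on $x^a$. We are in (I).

Let $\tr\,\Sigma_0^2=0$. Then $\Sigma_0^2=0$, the metric $\gamma_0$ is Lorentzian, and $\gamma_0\Sigma_0$ is a multiple of $du^2$ for a null function $u(x)$. So $\gamma-\gamma_0$ is a multiple of $du^2$, and $\nabla u$ is null for $\gm$. The plane $\ell^\perp/\ell$ is represented by $\nabla v$ and $\nabla y$. These are tangent to the surfaces $x^a=\text{const}$, which are totally geodesic and on which $u$ is constant. The optical matrix therefore vanishes, and we are in (II).

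\subsection{Rank two with $\Delta=0$}

Now $\hat\ep=\ep$ and $\hat\sigma_y=\pm\sigma_y\neq0$. After fixing the sign of $\hat\sigma$, we have $\hat\sigma=\sigma+k(v)$. Define $\kappa(v)=\ep vk'(v)$ and $\mu=\ep\kappa^2$, and take $y=\sigma$ for the moment. Equations \eqref{hess}, \eqref{contr} and \eqref{trace} become
\begin{gather} \Hess\,v=\lambda\gm+\frac{\mu}{v}\,dv^2+2\kappa\,dv\,d\sigma,\label{hess2}\\
X_\sigma=2\kappa X,\qquad\lambda=\tfrac12X_v-\frac{\mu}{v}X-\kappa q,\label{contr2}\\
4\kappa vq=3vX_v-(3+5\mu)X+v^2U-\hat U.\label{trace2}\end{gather}
Wherever $\kappa\neq0$, both $q$ and $\lambda$ are basic.

\emph{Case $X\neq0$ and $\kappa=0$.} Here $\Hess\,v=\lambda\gm$, so $\gm=\eta\,dt^2+L(t)^2h$ with $v=v(t)$. The mixed components of \eqref{einst} give $\der_t\sigma\,\der_i\sigma=0$. Since $\sigma$ is independent of $v$ as a function, $\der_t\sigma=0$. This is the form \eqref{ansatz} below, with $\kappa=0$.

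\emph{Case $X\neq0$ and $\kappa\neq0$.} Choose a new $y$ with $\langle v,y\rangle=0$, so that $\sigma=\sigma(v,y)$ and $\sigma_y\neq0$. Take coordinates $x^i$, $i=1,2,3$, that are constant along $\nabla v$. Then $y=y(x)$. Equation \eqref{hess2} gives $X\der_v\gm_{ij}=2\lambda\gm_{ij}$, so that
\begin{align} \gm=\eta N(v,y)^2dv^2+L(v,y)^2h_{ij}(x)\,dx^idx^j,\qquad X=\eta N^{-2},\qquad(\ln L)_v=\lambda/X.\label{shearfree}\end{align}
The first equation of \eqref{contr2}, and \eqref{hess2} evaluated on $(\nabla v,\nabla v)$, give
\begin{align} (\ln N)_y=-\kappa\sigma_y,\qquad(\ln NL)_v=-\mu/v-2\kappa\sigma_v.\label{nl}\end{align}
Let $P=(\ln NL)_y$, so that $P_v=-2\kappa\sigma_{vy}$. The trace-free part of \eqref{einst} along the slices is (Appendix \ref{app-a})
\begin{align} \Ric(h)^\circ=\left[P\,\Hess_h\,y+\beta\,dy^2\right]^\circ,\qquad\beta=P_y-P^2+2(\ep+\kappa^2)\sigma_y^2,\label{tf}\end{align}
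where $\circ$ denotes the trace-free part with respect to $h$. Neither $h$ nor $y$ depends on $v$, so
\begin{align} \left[P_v\,\Hess_h\,y+\beta_v\,dy^2\right]^\circ=0.\label{tfv}\end{align}

Suppose that $P_v\neq0$. Because $(dy^2)^\circ\neq0$, the ratio $\beta_v/P_v$ is independent of $v$, and so it is a function of $y$. After a reparametrization of $y$, $\Hess_h\,y$ is proportional to $h$. If $dy$ is null, it is parallel for $h$. Its $h$-dual is then a null Killing vector of \eqref{shearfree}, proportional to $\nabla y$, and we are in (II). If $dy$ is not null, then $h=\pm dz^2+c(z)^2\gamma$ with $y=y(z)$. The difference between the two Ricci eigenvalues of $h$ is $K/c^2$ plus a function of $z$. By \eqref{tf} this difference is basic. So $K$ is constant and we are in (I).

Suppose instead that $P_v=0$. Then $\sigma_{vy}=0$, and \eqref{tfv} gives $\beta_v=0$. It follows from the formula for $\beta$ that $\kappa$ is constant. Reparametrize $y$ so that $\sigma_y=1$. The function $NL$ is a product of a function of $v$ and a function of $y$, and we absorb the latter into $h$. With a new coordinate $t(v)$, equation \eqref{nl} then gives
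\begin{align} \gm=s(t)^{-2}\left(\eta e^{-2\kappa y}dt^2+e^{2\kappa y}h\right),\qquad\sigma=y+\sigma_0(t).\label{ansatz}\end{align}
The second solution has the same form, with $\hat s=vs$. In Appendix \ref{app-b} we solve the EOM for \eqref{ansatz} and obtain exactly (III).

\emph{Case $X=0$.} Return to $y=\sigma$ and put $\ell=\nabla v$. Then $\lambda=-\kappa q$, and the optical matrix of $\ell$ is $\lambda$ times the identity. If $q=0$ we are in (II). Let $q\neq0$. Equation \eqref{ray} gives
\begin{align} \kappa^2q^2-\kappa\,\ell(q)+\ep q^2=0.\nonumber\end{align}
So $\kappa\neq0$, the function $q$ is basic, and $\ell(q)=qq_\sigma$. Therefore $q_\sigma/q=n(v)$, where $n=\kappa+\ep/\kappa$. Equation \eqref{trace2} becomes
\begin{align} \hat U(\sigma+k(v))-v^2U(\sigma)=C(v)\,e^{n(v)\sigma},\qquad C\neq0.\nonumber\end{align}
Applying $\der_v-k'\der_\sigma$ removes $\hat U$:
\begin{align} v\left(\ep\kappa U'-2U\right)=\left(C'-k'nC+Cn'\sigma\right)e^{n\sigma}.\nonumber\end{align}
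If $n'\neq0$ on an interval of $v$, the right-hand side supplies infinitely many linearly independent functions of $\sigma$. The left-hand side stays in the span of $U$ and $U'$. Hence $n$ is constant, and so is $\kappa$.

Define $du=v^{-\mu}dv$ and $\tilde\gm=e^{2\kappa\sigma}\gm$. By \eqref{hess2},
\begin{align} \widetilde{\Hess}\,u=\Hess\,u-2\kappa\,d\sigma\,du+\kappa\langle\sigma,u\rangle\gm=v^{-\mu}(\lambda+\kappa q)\gm=0.\nonumber\end{align}
So $\tilde\nabla u$ is a parallel null vector of $\tilde\gm$. Choose a basic function $r$ with $\tilde\nabla u(r)=-1$. By \eqref{bracket}, the timelike planes spanned by $\nabla v$ and $\nabla\sigma$ are integrable. With $x^a$ constant on the leaves,
\begin{align} \gm=e^{-2\kappa\sigma}\left[-2\,du\,dr+H(u,x)\,du^2+\gamma_{ab}(u,x)\,dx^adx^b\right],\qquad\sigma=\sigma(u,r),\quad\sigma_r\neq0.\label{null}\end{align}
Here $H$ and $\gamma$ are independent of $r$ because $\der_r=-\tilde\nabla u$ is parallel. In Appendix \ref{app-c} we show that \eqref{null} leads to (I) if $\mu\neq1$, and exactly to (IV) if $\mu=1$.

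All cases have now been covered. The potentials and the converse statement are obtained in Appendices \ref{app-b} and \ref{app-c}. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The physical metric and the uniqueness of the theory}
\label{sect-phys}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let test particles have a point-dependent mass $m(\phi)>0$, and put $\mm=m/\sqrt A$. Their paths and proper times are those of the \emph{physical metric} $m^2g=\mm^2\gm$. The mass law $\hat m(\hat\phi)=\Omega^{-1}m(\phi)$ says that the two solutions have the same physical metric. In invariant form it reads
\begin{align} \hat\mm(\hat\sigma)=v\,\mm(\sigma),\label{mass}\end{align}
and it implies \eqref{dep}.

\medskip\noindent{\bf Corollary 1.} \emph{Let two vacuum solutions have the same physical metric on a connected region.}

\emph{(a) If no open part of this metric is Kundt or has a nonzero Killing vector, then $v$ is constant.}

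\emph{(b) Families (III) and (IV) occur only if both theories are, on the relevant range of the field, Brans-Dicke theories with the same constant coupling $\omega=(\mu-3)/2$. In the frame where the masses are constant, with $\Phi=A$, their potentials are}
\begin{align} V=c_1\Phi+c_2\Phi^{-1-2\omega}\quad(\omega\neq-1),\qquad V=\Phi(c_1+c_2\ln\Phi)\quad(\omega=-1).\label{bd-pot}\end{align}

\noindent\emph{Proof.} In (III) and (IV) we have $\hat\sigma=\sigma+\ep\kappa\ln v$, and $\sigma$ and $v$ are independent. Differentiating \eqref{mass} in $v$ gives $\ep\kappa\,\hat\mm'=\hat\mm$. So $\kappa\neq0$, and both mass functions are proportional to $e^{\ep\sigma/\kappa}$. In the frame where $m$ is constant, $\Phi\propto\mm^{-2}$ and $\ep\,d\sigma^2=(2\omega+3)\,d\Phi^2/4\Phi^2$. This gives $2\omega+3=\mu$. Then $V=\Phi^2U$ and \eqref{pot} give \eqref{bd-pot}, which proves (b).

For (a), suppose that $dv\neq0$ somewhere, so that one of (I)--(IV) holds on an open set. In (I) the Killing vectors annihilate $\mm$, so they preserve $\mm^2\gm$. In (II) the null vector annihilates $\mm$, so $\mm^2\gm$ is Kundt. In (III) and (IV), the form of $\mm$ just found makes $\mm^2\gm$ independent of $t$ and of $r$, respectively. Each case contradicts the hypothesis. \hfill$\square$

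\medskip The Brans-Dicke form of Fonarev's solution \cite{faraoni-2017} is an instance of (b). In the JFBD parametrization with constant masses, $v^2=\Phi/\hat\Phi$. Part (a) and the Proposition then say that the metric fixes $\Phi$ up to a constant factor. It also fixes $\omega$ and $V$ on the range of $\Phi$, up to the same rescaling, provided that $\Phi$ is not constant. This uniqueness propagates into matter.

\medskip\noindent{\bf Corollary 2.} \emph{Let $(g,\Phi)$ and $(g,\hat\Phi)$ solve the JFBD equations on a connected spacetime, with the same arbitrary stress-energy tensor. Let their couplings $(\omega,V)$ and $(\hat\omega,\hat V)$ be real analytic on a common interval that contains the ranges of both fields. Suppose that there is a connected open vacuum region that satisfies the hypothesis of Corollary 1(a), on which $\Phi$ is not constant, and which contains a point where $\hat\Phi=\Phi$. Then $\hat\omega=\omega$, $\hat V=V$, and $\hat\Phi=\Phi$ on the whole spacetime.}

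\medskip\noindent\emph{Proof.} By Corollary 1, $\hat\Phi=\Phi$ on the vacuum region. By the Proposition, the couplings agree on an interval, and so by analyticity they agree everywhere. With all operators referred to $g$, both fields now solve
\begin{align} \nabla_\mu\nabla_\nu\Phi-g_{\mu\nu}\nabla^2\Phi=\Phi G_{\mu\nu}-\frac{\omega}{\Phi}\left[\der_\mu\Phi\der_\nu\Phi-\frac12g_{\mu\nu}(\der\Phi)^2\right]+Vg_{\mu\nu}-T_{\mu\nu}.\nonumber\end{align}
The trace determines $\nabla^2\Phi$, so the whole Hessian of $\Phi$ is a smooth function of $(x,\Phi,d\Phi)$. Along any curve, $(\Phi,d\Phi)$ and $(\hat\Phi,d\hat\Phi)$ therefore solve the same first-order ordinary differential system. They agree at a point of the vacuum region, hence everywhere. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and concluding remarks}
\label{sect-discu}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

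We list the results together with their limitations.

\begin{enumerate}

\item It was shown in \cite{faraoni-1998, flanagan, qr} that changes of frame map solutions to solutions. The Theorem supplies the converse, solution by solution. Outside (I)--(IV), every CT that obeys \eqref{dep} and relates two vacuum solutions is a change of frame, up to the normalization of the action. For the active CTs of \cite{qr} this holds with no exceptional solutions and with any matter. In particular, they offer no free function $\phi(x)$ when $\omega\neq-3/2$.

\item All four classes occur. Let $\gm=s^{-2}\gm_0$, with $\gm_0$ the Minkowski metric and $s$ a function of $t$ or of $t-z$. Then \eqref{ric-ct} shows that the trace-free part of \eqref{einst} is $\ep\sigma'^2=s''/s$. Where $s''\neq0$, the Bianchi identity supplies the potential and the scalar EOM. Two choices of $s$ give a pair in (I) or in (II), respectively. So flat cosmologies show a functional freedom that solutions without symmetry do not have.

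\item Families (III) and (IV) are not contained in (I) or (II). For (III), take $\ep=1$, $\eta=-1$, $\nu=j=0$, and the Curzon data \cite{exact}
\begin{align} h=e^{-M^2\varrho^2/r^4}(d\varrho^2+dz^2)+\varrho^2d\varphi^2,\qquad y=-\frac{M}{r\sqrt{1+\kappa^2}},\qquad r^2=\varrho^2+z^2.\nonumber\end{align}
The functions $t$, $y$ and $|dy|_h^2$ are independent, which excludes (I). The gradient of $v$ is timelike, which excludes (II). For (IV), take a flow with nonconstant $K$. The vectors that annihilate $\sigma$ and $v$ are tangent to the spacelike surfaces with metric $\gamma$, and these do not have two independent Killing vectors.

\item Classes (I) and (II) are necessary geometric conditions. We have not listed all of their members. The local classification is restricted to vacuum, and matter enters only through the Proposition and Corollary 2.

\item Condition \eqref{dep} cannot be dropped. Take $\gm=s(t)^{-2}\gm_0$ and $\hat\gm=[zG(x/z)]^{-2}\gm_0$, with $\ddot s\neq0$ and $G''\neq0$. As in item 2, both are solutions, with $\sigma=\sigma(t)$ and $\hat\ep\hat\sigma'^2=G''/G$. The three functions $\sigma$, $\hat\sigma$ and $v$ are independent, and the one direction that annihilates them is spacelike. This pair lies in none of the four classes. Such pairs cannot obey the mass law \eqref{mass}, and we leave their classification open.

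\end{enumerate}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curvature of the adapted metrics}
\label{app-a}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the metric \eqref{block}, let $i,j$ label $(v,y)$, and let $M_i=(\der_i\ln L)\mathbf{1}+(\der_iy)\Sigma$ be the matrix $\frac12\gm^{ac}\der_i\gm_{cb}$. A bar refers to the metric $dv^2/X+dy^2/p$, which is independent of $x^a$. The Gauss-Codazzi equations give
\begin{align} R_{ij}&=\bar R_{ij}-\bar\nabla_i\,\tr M_j-\tr(M_iM_j),\nonumber\\
R_{ia}&=(\mathrm{div}_\gamma M_i)_a-\der_a\,\tr M_i,\nonumber\\
R^a{}_b&=L^{-2}K\delta^a_b-\left[\bar\nabla^iM_i+(\tr M^i)M_i\right]^a{}_b.\nonumber\end{align}
By \eqref{einst}, $R_{ij}$ is basic, $R_{ia}=0$ and $R^a{}_b=U\delta^a_b$. The only term of $R_{yy}$ that is not manifestly basic is $-\tr\,\Sigma^2$. Also $R_{ya}=(\mathrm{div}_\gamma\Sigma)_a$. The trace-free part of $R^a{}_b$ is $-p\,\der_y\Sigma-(\Box y)\Sigma$, and its trace is $2K/L^2$ plus a basic function. These four facts give \eqref{shear}.

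For the metric \eqref{shearfree}, the slices $v=\text{const}$ are umbilic, so the extrinsic curvature contributes only multiples of $h$ to the tangential Ricci tensor. Modulo multiples of $h$, and with $d$ taken along the slices, this tensor is
\begin{align} \Ric(L^2h)-N^{-1}\Hess_{L^2h}N=\Ric(h)-\Hess_h\ln(NL)+(d\ln L)^2+2\,d\ln N\,d\ln L-(d\ln N)^2.\nonumber\end{align}
Equating it to $2\ep\sigma_y^2dy^2$, and using $(\ln N)_y=-\kappa\sigma_y$ and $(\ln L)_y=P+\kappa\sigma_y$, we get \eqref{tf}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The conformally static family}
\label{app-b}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write \eqref{ansatz} as $\gm=s^{-2}\tilde\gm$, and put $j=D^2y$ and $\xi=\dot s/s$. We have
\begin{gather} \tilde R_{tt}=\eta\kappa e^{-4\kappa y}j,\qquad\tilde R_{ti}=0,\qquad\tilde R_{ik}=\Ric(h)_{ik}-2\kappa^2\der_iy\,\der_ky-\kappa jh_{ik},\nonumber\\
\widetilde{\Hess}\,s=\ddot s\,dt^2+2\kappa\dot s\,dt\,dy.\nonumber\end{gather}
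We apply \eqref{ric-ct}. The $ti$ components of \eqref{einst} give $\dot\sigma_0=\ep\kappa\xi$, so we may take $\sigma=y+\ep\kappa\ln s$. Put $\nu=\ddot s/s-\mu\xi^2$. The $tt$ component gives
\begin{align} U=s^2\left\{\kappa e^{-2\kappa y}j+\eta e^{2\kappa y}\left[3\nu+(\mu-3)\xi^2\right]\right\}.\label{b-u}\end{align}
After $U$ is eliminated, the spatial components are the first equation of \eqref{seed}. Since $h$ and $y$ do not depend on $t$, that equation shows that $\nu$ is a constant, and that it is the same for $s$ and $\hat s$. The scalar EOM is
\begin{align} \tfrac12U'=s^2\left\{\ep e^{-2\kappa y}j+\eta\kappa e^{2\kappa y}\left[\nu+(\mu-3)\xi^2\right]\right\}.\label{b-kg}\end{align}
It shows that $j$ is a function of $y$. Comparing \eqref{b-kg} with the $y$ derivative of \eqref{b-u} gives \eqref{j-eq}.

We now integrate \eqref{j-eq} and $\dot\xi=\nu+(\mu-1)\xi^2$, with constants $j_0$ and $C$. For $\kappa\neq0$ and $\mu\neq1$,
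\begin{gather} j=j_0e^{2(\kappa+\ep/\kappa)y}+\frac{2\ep\kappa\eta\nu}{1-\mu}e^{4\kappa y},\qquad\xi^2=\frac{\nu}{1-\mu}+Cs^{2\mu-2},\nonumber\\
U=\kappa j_0\,e^{2\ep\sigma/\kappa}+\eta(\mu-3)C\,e^{2\kappa\sigma}.\nonumber\end{gather}
For $\mu=1$,
\begin{align} j=(j_0-4\eta\nu y)e^{4\kappa y},\qquad\xi^2=C+2\nu\ln s,\qquad U=\left[\kappa j_0+\eta(3\nu-2C)-4\kappa\eta\nu\sigma\right]e^{2\kappa\sigma}.\nonumber\end{align}
For $\kappa=0$ we get $j=0$, $\xi^2=\nu+Cs^{-2}$ and $U=-3\eta C$. This proves \eqref{pot} for family (III).

Conversely, take any data as in (III). The formulas above show that the right-hand side of \eqref{b-u} is a function of $\sigma$ alone, which we take as $U$. Then all components of \eqref{einst} hold, and \eqref{j-eq} gives \eqref{b-kg}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Ricci flow family}
\label{app-c}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\tilde\gm$ be the metric in brackets in \eqref{null}, and put $M=\frac12\gamma^{-1}\der_u\gamma$. The nonzero Ricci components of $\tilde\gm$ are
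\begin{align} \tilde R_{ab}=K\gamma_{ab},\qquad\tilde R_{ua}=(\mathrm{div}_\gamma M)_a-\der_a\tr M,\qquad\tilde R_{uu}=-\tfrac12\nabla^2_\gamma H-\der_u\tr M-\tr M^2.\nonumber\end{align}
By \eqref{ric-ct}, equation \eqref{einst} is equivalent to
\begin{gather} \Ric(\tilde\gm)+2\kappa\,\widetilde{\Hess}\,\sigma+2(\kappa^2-\ep)\,d\sigma^2=\Lambda\tilde\gm,\nonumber\\
Ue^{-2\kappa\sigma}=\Lambda+\kappa\tilde\Box\sigma-2\kappa^2|\tilde\nabla\sigma|^2,\label{c-u}\end{gather}
for some function $\Lambda$. The $ab$ components are $K\mathbf{1}-2\kappa\sigma_rM=\Lambda\mathbf{1}$, so $M=M_0\mathbf{1}$. The complete system is then
\begin{align} &\kappa\sigma_{rr}+(\kappa^2-\ep)\sigma_r^2=0,\label{c-rr}\\
&2\kappa\sigma_{ur}+2(\kappa^2-\ep)\sigma_u\sigma_r=-\Lambda,\label{c-ur}\\
&K-2\kappa\sigma_rM_0=\Lambda,\label{c-ab}\\
&\der_aM_0=\kappa\sigma_r\,\der_aH,\label{c-ua}\\
&\tilde R_{uu}+2\kappa\sigma_{uu}+\kappa\sigma_r\der_uH+2(\kappa^2-\ep)\sigma_u^2=\Lambda H.\label{c-uu}\end{align}

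Let $\mu\neq1$, that is, $\kappa^2\neq\ep$. Then $\sigma_{rr}\neq0$, and the $r$ derivative of \eqref{c-ua} gives $\der_aH=\der_aM_0=0$. By \eqref{c-ur} and \eqref{c-ab}, $\der_aK=0$. So $\gamma$ is a function of $u$ times a fixed metric of constant curvature, and we are in (I).

Let $\mu=1$. Then $\ep=1$, and after reversing the signs of $\sigma$ and $\hat\sigma$ if necessary, $\kappa=1$. Equations \eqref{c-rr}--\eqref{c-ua} give
\begin{align} \sigma=w(u)r+b(u),\qquad\Lambda=-2w',\qquad M_0=\frac{K+2w'}{2w},\qquad H=\frac{M_0}{w}+H_0(u).\nonumber\end{align}
A shift of $r$ by a function of $u$ removes $H_0$. The part of \eqref{c-uu} that is linear in $r$ gives $w''=0$, so the formula for $M_0$ is \eqref{flow}. Under $\der_u\gamma=2M_0\gamma$ the curvature obeys $\der_uK=-2M_0K-\nabla_\gamma^2M_0$. Hence
\begin{align} \der_uM_0=-2M_0^2+\frac{w'}{w}M_0-\frac{1}{2w}\nabla^2_\gamma M_0.\nonumber\end{align}
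With this identity and $\tilde R_{uu}=-\nabla_\gamma^2M_0/2w-2\der_uM_0-2M_0^2$, the rest of \eqref{c-uu} reduces to $b''=0$. We have obtained \eqref{fam4}. Since $u=\ln v$ and $\hat\sigma=\sigma+u$, up to constants, the second solution has $b+u$ in place of $b$.

Finally, $\tilde\Box\sigma=-2w_1-2wM_0$ and $|\tilde\nabla\sigma|^2=-2w(w_1r+b_1)-wM_0$. Equation \eqref{c-u} then gives
\begin{align} U=4\left[w_1(\sigma-1)+w_0b_1-w_1b_0\right]e^{2\sigma},\nonumber\end{align}
which is of the form \eqref{pot}. Conversely, for any data as in (IV), equations \eqref{c-u}--\eqref{c-uu} hold with this potential. The scalar EOM holds as well, because
\begin{align} \Box\sigma=e^{2\sigma}\left(\tilde\Box\sigma-2|\tilde\nabla\sigma|^2\right)=U+2w_1e^{2\sigma}=\tfrac12U'.\nonumber\end{align}

\begin{thebibliography}{99}

\bibitem{dicke} R. H. Dicke, Phys. Rev. {\bf 125}, 2163 (1962).

\bibitem{faraoni-1998} V. Faraoni, Phys. Lett. A {\bf 245}, 26 (1998).

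\bibitem{flanagan} \'E. \'E. Flanagan, Class. Quantum Grav. {\bf 21}, 3817 (2004).

\bibitem{faraoni-2018} V. Faraoni, D. K. \c{C}iftci and S. D. Belknap-Keet, \emph{Symmetry of Brans-Dicke gravity as a novel solution-generating technique}, arXiv:1712.02205.

\bibitem{catena} R. Catena, M. Pietroni and L. Scarabello, Phys. Rev. D {\bf 76}, 084039 (2007).

\bibitem{jarv} L. J\"arv, P. Kuusk, M. Saal and O. Vilson, Phys. Rev. D {\bf 91}, 024041 (2015), arXiv:1411.1947.

\bibitem{qr} I. Quiros and A. K. Rao, \emph{Conformal form-invariant parametrization of scalar-tensor gravity theories: A critical analysis}, arXiv:2504.05572.

\bibitem{brinkmann} H. W. Brinkmann, Math. Ann. {\bf 94}, 119 (1925).

\bibitem{vdb} N. Van den Bergh, Gen. Relativ. Gravit. {\bf 18}, 649 (1986).

\bibitem{jw} J. L. Jauregui and W. Wylie, \emph{Conformal diffeomorphisms of gradient Ricci solitons and generalized quasi-Einstein manifolds}, arXiv:1209.1118.

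\bibitem{hpw} C. He, P. Petersen and W. Wylie, \emph{Uniqueness of warped product Einstein metrics and applications}, J. Geom. Anal. {\bf 25}, 2617 (2015).

\bibitem{hmn} V. Husain, E. A. Mart\'inez and D. N\'u\~nez, Phys. Rev. D {\bf 50}, 3783 (1994), arXiv:gr-qc/9402021.

\bibitem{fonarev} O. A. Fonarev, Class. Quantum Grav. {\bf 12}, 1739 (1995), arXiv:gr-qc/9409020.

\bibitem{krongos} D. S. Krongos and C. G. Torre, \emph{Geometrization conditions for perfect fluids, scalar fields, and electromagnetic fields}, arXiv:1503.06311.

\bibitem{exact} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, 2003).

\bibitem{nozawa} M. Nozawa and T. Torii, \emph{Robinson-Trautman solutions with scalar hair and Ricci flow}, arXiv:2310.05460.

\bibitem{buchdahl} H. A. Buchdahl, Phys. Rev. {\bf 115}, 1325 (1959).

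\bibitem{faraoni-2017} V. Faraoni and S. D. Belknap-Keet, \emph{New inhomogeneous universes in scalar-tensor and $f(R)$ gravity}, arXiv:1705.05749.

\end{thebibliography}

\end{document}
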